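\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{appxlem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Dd}{\Delta_{\ge2}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Var}{Var}

\title{Distribution-Free Shrinkage Estimation of Bochner Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study shrinkage of a Hilbert space-valued $U$-statistic of order $k$ when only its variance is assumed finite. For $k=1$, we construct an estimator that satisfies the James--Stein oracle inequality, up to an absolute constant in the remainder, for every distribution and every $n\ge5$. It therefore has strictly smaller risk than the sample mean whenever the effective rank of the covariance exceeds an absolute constant. No scalar shrinkage rule satisfies this inequality, and for $k\ge2$ no estimator does. We prove the inequality for all $k$ with one additional term, which cannot be removed. This makes the $\mathcal O(n^{-2})$ oracle bound of \citet{US} non-asymptotic and removes its Bernstein conditions. We also answer their question on non-spherical normal means by giving a necessary and sufficient condition for improvement.
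\end{abstract}

\section{Introduction}
Let $\Hs$ be a real separable Hilbert space, let $r:\mathcal X^k\to\Hs$ be measurable and symmetric, and let $X_1,\dots,X_n$ be i.i.d.\ with law $\mathbb P$. The Bochner integral of $r$ and its $U$-statistic estimator are
\[
C=\int_{\mathcal X^k}r\,d\mathbb P^k,\qquad \hat C=\binom nk^{-1}\sum_{i_1<\dots<i_k}r(X_{i_1},\dots,X_{i_k}).
\]
Mean vectors, kernel mean elements and covariance operators are of this form. Write $\Risk(\tilde C)=\E\|\tilde C-C\|^2$ for the risk of an estimator $\tilde C$, and fix a target $f^*\in\Hs$. With $\Gamma$ the covariance operator of $\hat C$, put
\[
\Delta=\tr\Gamma=\Risk(\hat C),\qquad \lambda=\|\Gamma\|_{\mathrm{op}},\qquad t=\|C-f^*\|^2 .
\]
Among the estimators $(1-\alpha)\hat C+\alpha f^*$ with deterministic $\alpha$, the best coefficient and its risk are
\[
\alpha_*=\frac{\Delta}{\Delta+t},\qquad \Delta_*=\frac{\Delta t}{\Delta+t}=\Delta-\alpha_*\Delta .
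\]
We ask how closely a data-driven estimator can approach this oracle.

The model answer comes from the normal mean problem \citep{Stein56,JS}. If $\hat C\sim N(C,\lambda I_d)$ with $d\ge3$ and $\lambda$ known, the James--Stein estimator has risk at most $\Delta-(d-2)^2\lambda^2/((d-2)\lambda+t)$; see \citet{DJ}. It therefore satisfies
\begin{equation}\label{eq:goal}
\Risk(\check C)\le\Delta_*+c\,\alpha_*\lambda=\Delta-\alpha_*(\Delta-c\lambda)
\end{equation}
with $c=4$. An inequality of this form gives an oracle bound and, when the \emph{effective rank} $\Delta/\lambda$ exceeds $c$, strict improvement over $\hat C$. The role of the effective rank for non-spherical normal laws goes back to \citet{Bock}.

Less is known without a parametric model. For mean elements and covariance operators in a reproducing kernel Hilbert space, \citet{Muandet} and \citet{Zhou} obtained $\Risk(\check C)\le\Delta_*+\mathcal O(n^{-3/2})$. The closest work to ours is that of \citet{US}, who treated every $k$ and $\Hs$. Their main result (Theorem 2; we use the numbering of the arXiv version) is
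\begin{equation}\label{eq:US}
\Risk(\check C)\le\Delta_*+\mathcal O(n^{-2}),\qquad n\to\infty .
\end{equation}
For completely degenerate $r-C$, a second estimator gives the remainder $\mathcal O(n^{-(3k+1)/2})$. These results concern a fixed $\mathbb P$ with $C\ne f^*$, and they assume Bernstein conditions on $r$ and on inner products of $r$. As the authors point out, they do not establish improvement over $\hat C$. Indeed, the oracle gains only $\alpha_*\Delta\le\Delta^2/t=\mathcal O(n^{-2})$, so it is the size of the coefficient in \eqref{eq:US} that decides whether shrinkage helps.

Other non-Gaussian results are asymptotic in the dimension or restrict the distribution. \citet{LW}, \citet{Wang} and \citet{MH} work in high-dimensional limits under moment and structural conditions. \citet{Fathi} bound the risk of the James--Stein estimator for noise that admits a Stein kernel or a zero-bias transform. \citet{BFM} combine several empirical means and approach an oracle as the effective dimension grows, chiefly for Gaussian or bounded data. We know of no earlier estimator that satisfies \eqref{eq:goal}, or that improves on the sample mean at a fixed $n$, under a condition on the covariance alone.

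\subsection{Contributions}
We determine when \eqref{eq:goal} can hold for all distributions: it can for $k=1$, and it cannot in general for any $k\ge2$. Theorem~\ref{th:main} gives an explicit estimator such that, whenever $\E\|r\|^2<\infty$,
\begin{equation}\label{eq:main}
\Risk(\check C)\le\Delta_*+c\,\alpha_*\lambda+c_k\Dd .
\end{equation}
Here $c$ is absolute and $\Dd$ is the variance of the nonlinear part of $\hat C$. The term $\Dd$ vanishes for $k=1$ and is always $\mathcal O(n^{-2})$. Thus \eqref{eq:main} implies \eqref{eq:US} with no moment beyond the second, and for $k=1$ it gives a distribution-free Stein effect.

The same estimator has remainder $\mathcal O(n^{-2k})$ in the completely degenerate case under four moments (Theorem~\ref{th:degen}). A simpler estimator has remainder $c_k\lambda$ for every kernel, degenerate or not (Theorem~\ref{th:unif}). Theorem~\ref{th:lower} shows that $\alpha_*\lambda$ is optimal, that scalar shrinkage cannot attain it, and that the last term of \eqref{eq:main} is needed. In Section~\ref{sec:normal} we settle the non-spherical normal problem left open by \citet{US}. Proofs are in Section~\ref{sec:proofs}, and one auxiliary lemma is in the appendix.

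\section{Definitions and Notation}
Throughout, $0<\sigma^2:=\E\|r(X_1,\dots,X_k)-C\|^2<\infty$ and $\theta:=C-f^*$. The letter $c$ denotes an absolute constant and $c_k$ a constant depending only on $k$. We write $x\lesssim y$ or $x=O(y)$ if $|x|$ is at most an absolute constant times $y$. The symbol $\avg$ denotes a uniform average over a finite set, and $0/0=0$.

For $S\subset\{1,\dots,n\}$ with $|S|=q\ge k$, let $\hat C_S$ be the $U$-statistic computed from $X_S=(X_i)_{i\in S}$. We use the Hoeffding decomposition \citep[Chapter 3]{dlPG}: there are symmetric functions $h_a:\mathcal X^a\to\Hs$, each integrating to zero in every argument, such that
\begin{equation}\label{eq:hoeff}
\hat C_S-C=\sum_{a=1}^k\frac{\binom ka}{\binom qa}\sum_{I\subset S,\,|I|=a}h_a(X_I).
\end{equation}
With $\Sigma_a=\E[h_a\otimes h_a]$, the covariance of $\hat C_S$ is $\Gamma_q=\sum_a\binom ka^2\binom qa^{-1}\Sigma_a$. Thus $\Gamma=\Gamma_n$ and $\sigma^2=\sum_a\binom ka\tr\Sigma_a$. Define
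\[
\Dd=\sum_{a=2}^k\binom ka^2\binom na^{-1}\tr\Sigma_a .
\]
Elementary bounds on binomial coefficients give
\begin{equation}\label{eq:binom}
\Delta\le\frac kn\sigma^2,\qquad \Dd\le\frac{k(k-1)}{n(n-1)}\sigma^2,\qquad \frac nq\le\frac{\binom na}{\binom qa}\le\Big(\frac{en}q\Big)^a\quad(1\le a\le q\le n).
\end{equation}
We call $r-C$ \emph{completely degenerate} if $h_1=\dots=h_{k-1}=0$. A \emph{scalar shrinkage estimator} has the form $f^*+\hat s(\hat C-f^*)$ for some real statistic $\hat s$.

\section{Main Results}
Let $n\ge3k+2$. Partition the sample into blocks $S_1,S_2,S_3$ of sizes $n_1=n_2=\lceil n/3\rceil$ and $n_3=n-2n_1$, and put $p_i=n_i/n$. Then $n_3\ge k$ and $p_1=p_2\ge p_3\ge1/7$. Whenever $i,j,l$ occur together, $\{i,j,l\}=\{1,2,3\}$. The weights $w_{ij}=(p_i^2+p_j^2-p_l^2)/2$ are positive and satisfy $w_{ij}+w_{il}=p_i^2$. With $Y_i=\hat C_{S_i}-f^*$, define
\begin{equation}\label{eq:stats}
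\begin{aligned}
W&=\sum_ip_iY_i,& \hat\Delta&=\sum_{i<j}w_{ij}\|Y_i-Y_j\|^2,\\
\hat t&=\max_{i<j}|\ip{Y_i}{Y_j}|,\qquad& G&=\sum_{i<j}w_{ij}\ip{Y_i-Y_j}{Y_l}\,(Y_i-Y_j).
\end{aligned}
\end{equation}
The estimator is
\begin{equation}\label{eq:est}
\check C=f^*+\avg T,\qquad T=\frac{\hat t\,W+G}{\hat t+\hat\Delta},
\end{equation}
where the average is over all such partitions.

Here $\hat\Delta$ is the unbiased estimator of the variance of $W$ in the manner of \citet{Grubbs}. Without $G$, the rule $T$ would be a plug-in version of the oracle, like the estimators cited above. Such rules suffer when the noise is skewed, because their variance estimate is then correlated with the error in the direction of $\theta$. The vector $G$ cancels this effect, through the identity
\[
\big\langle x,\,(\|x\|^2I-x\otimes x)\theta\big\rangle=0,\qquad x\in\Hs .
\]
The maximum in $\hat t$ keeps the denominator large when one block is an outlier. The following result is proved in Section~\ref{sec:pfmain}.

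\begin{theorem}\label{th:main}
Let $n\ge3k+2$. For every $r$, $f^*$ and $\mathbb P$ with $\sigma^2<\infty$, the following hold:
\begin{itemize}
\item[(i)] $\Risk(\check C)\le\Delta_*+c\,\alpha_*\lambda+c_k\Dd$;
\item[(ii)] if $C\ne f^*$, then $\Risk(\check C)\le\Delta_*+c_k(\sigma^2+\sigma^4/t)\,n^{-2}$;
\item[(iii)] if $k=1$, then \eqref{eq:goal} holds. In particular, if the covariance $\Sigma$ of $r(X_1)$ satisfies $\tr\Sigma>c\|\Sigma\|_{\mathrm{op}}$, then $\Risk(\check C)<\Risk(\hat C)$ for every $f^*$ and every $n\ge5$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] Part (ii) is \eqref{eq:US} without the Bernstein conditions. Part (i) says more, because $\alpha_*\lambda$ is smaller than the oracle gain by the factor $\Delta/\lambda$. It also covers $C=f^*$, and it allows $\mathbb P$ and $\Hs$ to vary with $n$.
\item[(ii)] For any $k$, $\check C$ strictly improves on $\hat C$ as soon as $\alpha_*(\Delta-c\lambda)>c_k\Dd$.
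\item[(iii)] Some condition like that in part (iii) is unavoidable, since the sample mean is admissible for normal data in dimension two \citep{Stein56}.
\item[(iv)] Theorem~\ref{th:main} also holds if a single partition is used in place of the average.
\end{enumerate}
\end{remark}

\begin{example}[Mean element]
Let $r(x)=K(\cdot,x)$ for a reproducing kernel $K$ with $\E K(X_1,X_1)<\infty$, and let $f^*=0$. Then $T$ is a linear combination of the $K(\cdot,X_i)$ whose coefficients are computed from the Gram matrix. Since $\|\Sigma\|_{\mathrm{op}}^2\le\E K(X_1,X_2)^2$, it improves on the empirical mean element for every $n\ge5$ provided that
\[
\E K(X_1,X_1)-\E K(X_1,X_2)>c\,\big(\E K(X_1,X_2)^2\big)^{1/2}.
\]
For the Gaussian kernel and any non-atomic $\mathbb P$, this holds at all sufficiently small bandwidths.
\end{example}

\begin{example}[Covariance operator]
Let $r(x,x')=\frac12(x-x')\otimes(x-x')$, with the Hilbert--Schmidt norm. Theorem~\ref{th:main} requires only $\E\|X_1\|^4<\infty$, and
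\[
\Dd=\frac{(\tr C)^2+\tr(C^2)}{n(n-1)} .
\]
For Gaussian data, for instance, this equals $\Delta/n$, while $\lambda=2\|C\|^2_{\mathrm{op}}/(n-1)$.
\end{example}

The estimator makes no use of degeneracy, but it benefits from it. The next result, proved in Section~\ref{sec:pfdegen}, replaces the rate $n^{-(3k+1)/2}$ of \citet[Theorem 3]{US} by $n^{-2k}$, which is the order of the oracle gain.

\begin{theorem}\label{th:degen}
Let $n\ge3k+2$ and $C\neq f^*$, and let $r-C$ be completely degenerate. Then
\[
\Risk(\check C)\le\Delta_*+c_k\,\frac{\E\|r(X_1,\dots,X_k)-C\|^4}{t\,n^{2k}} .
\]
\end{theorem}

When $\Dd$ is large and the target is close to $C$, a scalar rule gives a better bound. Let $n\ge2k$, let $S$ range over the subsets of size $\lceil n/2\rceil$, and put $W_S=\hat C_S-f^*$. Define
\[
U=\avg_S\ip{W_S}{W_{S^c}},\qquad V=\avg_S\|W_S\|^2,\qquad w=\|\hat C-f^*\|^2 .
\]
Then $U$ is the $U$-statistic estimator of $t$, and $w-U$ is the unbiased estimator of $\Delta$ used by \citet{US}. Its half-sample form is as in \citet{WL}. The following result is proved in Section~\ref{sec:pfunif}.

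\begin{theorem}\label{th:unif}
Let $n\ge2k$. For every $r$, $f^*$ and $\mathbb P$ with $\sigma^2<\infty$, the following hold:
\begin{itemize}
\item[(i)] with $\hat s=U/\max\{w,V/(32K_k^2)\}$, where $K_k$ is the constant of Lemma~\ref{lem:dom},
\[
\Risk\big(f^*+\hat s(\hat C-f^*)\big)\le\Delta_*+c_k\lambda;
\]
\item[(ii)] for $k=1$ and $\hat s=U_+/w$, the same bound holds with $c_1=2n/\lfloor n/2\rfloor$, which is $4$ for even $n$.
\end{itemize}
\end{theorem}

The last result of this section, proved in Section~\ref{sec:pflower}, gives the corresponding lower bounds.

\begin{theorem}\label{th:lower}
Let $f^*=0$ and $n\ge\max\{k,2\}$.
\begin{itemize}
\item[(i)] Let $r(x)=x$, $\mathbb P=N(\mu,I_d)$, $d\ge3$ and $\tau\ge1$. Averaging over $\mu\sim N(0,\tau I_d/n)$, every estimator $\tilde C$ satisfies
\[
\E_\mu[\Risk(\tilde C)-\Delta_*]\ge\frac{3\lambda}{20\tau}\ge\frac1{20}\E_\mu[\alpha_*\lambda].
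\]
\item[(ii)] Let $r(x)=x$ on $\ell^2$. Whatever the constant $c$, no scalar shrinkage estimator satisfies \eqref{eq:goal} for all $\mathbb P$ with $\sigma^2<\infty$.
\item[(iii)] For every $k\ge2$ and $n$, there is an $\ell^2$-valued kernel $r$ of order $k$ with the following property. If an estimator satisfies $\Risk(\tilde C)\le\Delta_*+c\,\alpha_*\lambda+c'\Dd$ for all $\mathbb P$ with $\sigma^2<\infty$, where $c\ge1$ and $c'\ge0$, then $cc'\ge1/384$. In particular, no estimator satisfies \eqref{eq:goal}.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] Part (i) is a classical Bayes computation, and it applies to every $k$ through the kernel $k^{-1}\sum_ix_i$. Taking $\tau=1$ shows that Theorem~\ref{th:unif} is optimal up to the constant. Taking $\tau=n$ shows that the rate $n^{-2}$ cannot be improved uniformly.
\item[(ii)] Two questions remain open. Our proof of Theorem~\ref{th:main} does not give a small value of $c$, and we do not know the best threshold in its part (iii). For $k\ge2$, Theorem~\ref{th:lower} rules out \eqref{eq:goal}, but it does not decide whether a large effective rank alone permits some improvement over $\hat C$.
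\end{enumerate}
\end{remark}

\section{Normal Mean Estimation}\label{sec:normal}
Let $X_1,\dots,X_n$ be i.i.d.\ $N_d(\mu,\Sigma)$ with $\Sigma\neq0$ unknown. For $\gamma>0$, \citet{US} considered
\[
\check\mu_\gamma=\Big(1-\frac{\gamma u}{u+\|\bar X\|^2}\Big)\bar X,\qquad u=\frac1{n(n-1)}\sum_{i=1}^n\|X_i-\bar X\|^2 .
\]
They gave a sufficient condition for improvement over $\bar X$ when $\Sigma$ is a multiple of $I_d$, and left the general case open. The classical estimators for unknown $\Sigma$ \citep{Berger,Gleser} are different, in that they invert the sample covariance. The following result is proved in Section~\ref{sec:pfnormal}.

\begin{theorem}\label{th:normal}
Let $n\ge2$. Then $\Risk(\check\mu_\gamma)<\Risk(\bar X)$ for all $\mu\in\mathbb R^d$ if and only if
\begin{equation}\label{eq:normal}
(2-\gamma)(\tr\Sigma)^2\ge4\|\Sigma\|_{\mathrm{op}}\tr\Sigma+\frac{2\gamma}{n-1}\tr(\Sigma^2).
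\end{equation}
\end{theorem}

Since $\tr(\Sigma^2)\le\|\Sigma\|_{\mathrm{op}}\tr\Sigma$, Theorems 5 and 6 of \citet{US} hold for all $\Sigma$ once $d$ is replaced by the effective rank. For example, effective rank at least $4+2/(n-1)$ suffices for $\gamma=1$, and effective rank at least $3$ suffices for $\gamma=(2n-2)/(3n-1)$. In the spherical case, their conditions are also necessary.

\section{Proofs}\label{sec:proofs}
Theorem~\ref{th:main} rests on the following statement about three independent vectors, which need not be identically distributed.

\begin{theorem}\label{th:master}
Let $Y_1,Y_2,Y_3$ be independent and square integrable with common mean $\theta\in\Hs$. Let $p_1=p_2\ge p_3\ge1/7$ sum to one, and define $W$ and $T$ by \eqref{eq:stats} and \eqref{eq:est}. Define $\Delta>0$, $\lambda$, $\alpha_*$ and $\Delta_*$ from the covariance of $W$ and from $t=\|\theta\|^2$. Then
\[
\E\|T-\theta\|^2\le\Delta_*+c\,\alpha_*\lambda .
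\]
\end{theorem}

\begin{proof}
The map $T$ is continuous and satisfies $\|T\|\le\max_i\|Y_i\|$. By translating the $Y_i$ and using dominated convergence, we may assume $t>0$. Put
\begin{gather*}
\epsilon_i=Y_i-\theta,\qquad \eta_i=p_i\epsilon_i,\qquad \xi=W-\theta=\sum_i\eta_i,\qquad z=\ip\xi\theta,\\
a_i=\|\eta_i\|^2,\qquad A=\sum_ia_i,\qquad A_i=A-a_i,\qquad M=t+A,\\
\alpha=A/M,\qquad s=1-\alpha,\qquad \alpha_i=A_i/(t+A_i),\qquad D=\hat t+\hat\Delta .
\end{gather*}
Note that $\E A=\Delta$. Inner products with independent directions will be controlled by
\[
L_i^2=\frac{\ip{\eta_i}\theta^2}{t}+\sum_{j\ne i}\frac{\ip{\eta_i}{\eta_j}^2}{a_j},\qquad L^2=\sum_iL_i^2 .
\]
Clearly $L_i^2\le3a_i$. Let $\E_i$ denote expectation over $\eta_i$ alone. The covariance of $\eta_i$ is dominated by that of $W$, so $\E_iL_i^2\le3\lambda$. Jensen's inequality gives $\E\alpha_i\le\E\alpha\le\alpha_*$, and hence
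\begin{equation}\label{eq:weak}
\E L^2\le9\lambda,\qquad \E[\alpha_iL_i^2]\le3\alpha_*\lambda .
\end{equation}

Write $\|\xi\|^2=A+Q$ and $\hat\Delta=A+\rho$. Because $w_{ij}+w_{il}=p_i^2$, both $Q$ and $\rho$ are linear combinations of the $\ip{\eta_i}{\eta_j}$, $i\ne j$, with bounded coefficients. Moreover, $|\ip{Y_i}{Y_j}-t|\lesssim L\sqrt M$, $|\ip{Y_i-Y_j}{Y_l}|\lesssim L\sqrt M$ and $|\ip{Y_i-Y_j}\theta|\lesssim L\sqrt t$. It follows that
\begin{equation}\label{eq:basic}
\begin{gathered}
|Q|+|\rho|\lesssim L\sqrt A,\qquad |z|\lesssim L\sqrt t,\qquad |D-M|\lesssim L\sqrt M,\\
\|G\|\lesssim L\sqrt{AM},\qquad |\ip G\theta|\lesssim L^2M .
\end{gathered}
\end{equation}
In particular, $\hat\Delta\lesssim A$, and $D\le b_1M$ for an absolute constant $b_1\ge1$.

\medskip\noindent\emph{Step 1: cancellation of the skewness.}
Let $B=\ip\xi G-\hat\Delta z$. For a pair $i<j$, put $v=\epsilon_i-\epsilon_j$ and
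\[
\Omega(x)=\ip xv\ip v\theta-\|v\|^2\ip x\theta .
\]
Since $\Omega$ is linear and $\Omega(v)=0$, we have $\Omega(\epsilon_i)=\Omega(\epsilon_j)$. Expanding, the terms cubic in a single variable cancel:
\[
\Omega(\epsilon_i)=\big\langle\epsilon_i,\ip{\epsilon_j}\theta\epsilon_j-\|\epsilon_j\|^2\theta\big\rangle+\big\langle\epsilon_j,\ip{\epsilon_i}\theta\epsilon_i-\|\epsilon_i\|^2\theta\big\rangle .
\]
The pair contributes to $B$ the amount $w_{ij}$ times
\[
(p_i+p_j)\Omega(\epsilon_i)+\Omega(\eta_l)+\ip{\eta_i+\eta_j}v\ip v{\epsilon_l}+p_l\ip v{\epsilon_l}^2 .
\]
The first term is the sum of a term linear in $\eta_i$ and a term linear in $\eta_j$. The next two are linear in $\eta_l$. Collecting terms, $B=B_0+B_1+B_2+B_3$, where
\begin{equation}\label{eq:B}
0\le B_0\lesssim\sum_{i\ne j}\ip{\eta_i}{\eta_j}^2,\qquad \E_iB_i=0,\qquad |B_i|\lesssim L_iA_i\sqrt{t+A_i}\quad(i=1,2,3).
\end{equation}
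Set $Z_i=t\ip{\eta_i}{\xi-\eta_i}+2B_i$. Then $\sum_iZ_i=tQ+2(B-B_0)$, and
\begin{equation}\label{eq:Z}
\E_iZ_i=0,\qquad |Z_i|\lesssim L_i\sqrt{A_i}\,(t+A_i).
\end{equation}
Define the remainder $R$ by
\begin{equation}\label{eq:R}
\|T-\theta\|^2=\frac{tA}M+\frac t{M^2}\sum_iZ_i+R .
\end{equation}

\medskip\noindent\emph{Step 2: $|R|\lesssim\alpha L^2$.}
Choose an absolute $\delta_0>0$ such that $L^2\le\delta_0M$ implies $D\ge M/2$. If $L^2>\delta_0M$, then $\alpha\ge\delta_0/3$, and the other three terms of \eqref{eq:R} are $O(M)=O(\alpha L^2)$. So assume $D\ge M/2$.

With $\hat\alpha=\hat\Delta/D$, write $T-\theta=e+h$, where
\[
e=\xi-\alpha W=s\xi-\alpha\theta,\qquad h=G/D-(\hat\alpha-\alpha)W .
\]
By \eqref{eq:basic},
\[
\hat\alpha-\alpha=\frac\rho M+\hat\Delta\Big(\frac1D-\frac1M\Big)=\frac\rho M+O\Big(\frac{\alpha L}{\sqrt M}\Big),
\]
and therefore $\|h\|^2\lesssim\alpha L^2$. Using $sA=\alpha t$ and $\alpha\sqrt t\le\sqrt A$, we obtain
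\[
\|e\|^2=\frac{tA}M+s^2Q-2s\alpha z,\qquad \ip eW=sz+sQ-\alpha z=sz+O(L\sqrt A).
\]
Another use of \eqref{eq:basic} gives
\[
(\hat\alpha-\alpha)\ip eW=\frac{s\rho z}M+O(\alpha L^2),\qquad \frac{\ip eG}D=\frac{s\ip\xi G}M+O(\alpha L^2).
\]
Since $\alpha+\rho/M=\hat\Delta/M$, adding these expressions yields
\[
\|T-\theta\|^2=\frac{tA}M+s^2Q+\frac{2sB}M+O(\alpha L^2).
\]
The claim follows because $s=t/M$ and $B_0\lesssim AL^2$.

\medskip\noindent\emph{Step 3: one dominant block.}
Step 2 is not enough, since $\E[\alpha L^2]$ need not be $O(\alpha_*\lambda)$ for heavy-tailed data. We show that there are absolute constants $\delta,b_0\in(0,1/2)$ such that
\begin{equation}\label{eq:outlier}
A_i\le\delta^2a_i\ \text{ for some }i\quad\Longrightarrow\quad R\le(1-2b_0)A^2/M .
\end{equation}
The implied constants in this step do not depend on $\delta$. Under the hypothesis, $\|\eta_j\|,\|\eta_l\|\le\delta\sqrt A$. Hence $|Q|+|\rho|\lesssim\delta A$ and $B_0\lesssim\delta^2A^2$, and \eqref{eq:B} gives
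\[
|B_1|+|B_2|+|B_3|\lesssim\delta A^{3/2}\sqrt M .
\]
Also $\hat t\ge\ip{Y_j}{Y_l}\ge t-O(\delta M)$. Thus $D\ge(1-O(\delta))M\ge M/2$ for small $\delta$.

Write $T=W-N/D$ with $N=\hat\Delta W-G$. Setting $\eta_j=\eta_l=0$ in the polynomial $N$ gives
\[
a_i(\theta+\eta_i)-\ip{\eta_i}\theta\eta_i=a_i(\theta_\perp+\eta_i),
\]
where $\theta_\perp$ is the component of $\theta$ orthogonal to $\eta_i$. This vector has squared norm at most $A^2M$. Every other monomial of $N$ is a product of three factors, at most one of them $\theta$ and at least one of them $\eta_j$ or $\eta_l$, so it has norm $O(\delta A\sqrt M)$. Consequently,
\[
\|N\|^2\le(1+O(\delta))A^2D,\qquad \ip\xi N=\hat\Delta\|\xi\|^2-B=(1+O(\delta))A^2-\sum_{m=1}^3B_m .
\]
Substituting in $\|T-\theta\|^2=A+Q-2\ip\xi N/D+\|N\|^2/D^2$ and comparing with \eqref{eq:R}, we get
\[
R\le\frac{A^2}M-(1-O(\delta))\frac{A^2}D+(1-s^2)Q+2\Big(\frac1D-\frac sM\Big)\sum_{m=1}^3B_m .
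\]
Now $1-s^2\le2\alpha$, and $|1/D-s/M|\lesssim\sqrt\alpha/M$ by \eqref{eq:basic}. The last two terms are therefore $O(\delta A^2/M)$. Since $D\le b_1M$, we conclude that $R\le(1-1/b_1+O(\delta))A^2/M$. This proves \eqref{eq:outlier} with $b_0=1/(4b_1)$ and a small $\delta$, which we now fix.

\medskip\noindent\emph{Step 4: expectations.}
Taking expectations in the identity
\[
(1-\alpha_*)^2A+\alpha_*^2t=\frac{tA}M+M(\alpha-\alpha_*)^2
\]
shows that
\begin{equation}\label{eq:J}
J:=\E[M(\alpha-\alpha_*)^2]=\Delta_*-\E\frac{tA}M=t^2\Big(\E\frac1M-\frac1{\E M}\Big).
\end{equation}
Choose an absolute $b_2>1$ with $1-2b_0\le(1-b_0)(1-1/b_2)^2$. There are three cases.
\begin{itemize}
\item If $\alpha\le b_2\alpha_*$, then $R\lesssim\alpha_*L^2$ by Step 2.
\item If $A_i>\delta^2a_i$ for all $i$, then $\alpha\lesssim\alpha_i$ for all $i$. Step 2 gives $R\lesssim\sum_i\alpha_iL_i^2$.
\item Otherwise $M(\alpha-\alpha_*)^2\ge(1-1/b_2)^2A^2/M$, and \eqref{eq:outlier} gives $R\le(1-b_0)M(\alpha-\alpha_*)^2$.
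\end{itemize}
By \eqref{eq:weak}, it follows that
\begin{equation}\label{eq:ER}
\E R\le(1-b_0)J+O(\alpha_*\lambda).
\end{equation}

It remains to bound the middle term of \eqref{eq:R}. Let $M_i=\E_iM$. By \eqref{eq:Z}, $tZ_i/M_i^2$ is integrable with mean zero. Since both $M$ and $M_i$ are at least $t+A_i$,
\[
t|Z_i|\,\Big|\frac1{M^2}-\frac1{M_i^2}\Big|\le t|Z_i|\frac{2|M-M_i|}{MM_i(t+A_i)}\lesssim L_i\sqrt{\alpha_i}\cdot\frac{t|M-M_i|}{\sqrt M\,M_i}.
\]
The last factor has second moment $t^2\E[1/M-1/M_i]$, which is at most $J$ by Jensen's inequality. By the Cauchy--Schwarz inequality and \eqref{eq:weak}, $|\E[tZ_i/M^2]|\lesssim\sqrt{\alpha_*\lambda J}$. Combining this with \eqref{eq:R}, \eqref{eq:J} and \eqref{eq:ER},
\[
\E\|T-\theta\|^2\le\Delta_*-b_0J+O\big(\sqrt{\alpha_*\lambda J}\big)+O(\alpha_*\lambda)\le\Delta_*+c\,\alpha_*\lambda .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:pfmain}
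By convexity and exchangeability, $\Risk(\check C)\le\E\|T-\theta\|^2$ for any fixed partition. The $Y_i$ are independent with mean $\theta$, and $W$ has covariance $\Gamma'=\sum_ip_i^2\Gamma_{n_i}$. Let primes denote the quantities defined from $\Gamma'$.

The coefficient of $\Sigma_1$ equals $k^2/n$ in both $\Gamma$ and $\Gamma'$. For $a\ge2$, \eqref{eq:binom} shows that the coefficient of $\Sigma_a$ in $\Gamma'$ is between $1$ and $(7e)^k$ times that in $\Gamma$. Hence $\Gamma'-\Gamma$ is positive semidefinite, with trace $\omega\le(7e)^k\Dd$. Therefore
\[
\Delta'_*\le\Delta_*+\omega,\qquad \lambda'\le\lambda+\omega,\qquad \alpha'_*\le\alpha_*+\frac{\omega}{\Delta+t}.
\]
Since $\lambda\le\Delta$, we get $\alpha'_*\lambda'\le\alpha_*\lambda+2\omega$, and Theorem~\ref{th:master} gives (i). Part (ii) follows from $\alpha_*\lambda\le\Delta^2/t$ and \eqref{eq:binom}. For (iii), note that $\Dd=0$ and $\Gamma=\Sigma/n$.

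\subsection{Proof of Theorem~\ref{th:degen}}\label{sec:pfdegen}
We keep the notation of the proof of Theorem~\ref{th:master}, and put $\zeta=\hat C-C$ and $g=W-T$. Since $\avg W=\hat C-f^*$, we have $\check C=\hat C-\avg g$. Hence $\Risk(\check C)\le\E\|\zeta-g\|^2$ for a fixed partition. Let
\[
\Psi(x,y)=\ip xy\theta-\ip y\theta x,\qquad g_0=\frac1t\sum_{i<j}w_{ij}\Psi(\epsilon_i-\epsilon_j,\epsilon_i-\epsilon_j).
\]
Then
\begin{equation}\label{eq:g}
\|g\|\lesssim A/\sqrt t,\qquad \|g-g_0\|\lesssim A^{3/2}/t .
\end{equation}
Indeed, if $A/t$ is below a small absolute constant, this follows from $g=N/D$, $N=tg_0+O(A^{3/2})$, $\|g_0\|\lesssim A/\sqrt t$ and $D=t+O(\sqrt{At})$. Otherwise it follows from $\|g\|\le2\max_i\|Y_i\|\lesssim\sqrt A$.

We may assume that $m_4=\E\|r-C\|^4$ is finite. By complete degeneracy, a multilinear expression in terms $h_k(X_I)$ has mean zero if some index occurs only once. Thus the nonzero terms in the expansion of $\E\|\zeta\|^4$ or $\E\|\epsilon_i\|^4$ involve at most $2k$ distinct indices, and
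\[
\E\|\zeta\|^4+\E A^2\le c_km_4n^{-2k}.
\]
For the same reason $\E\ip\zeta{\Psi(\epsilon_i,\epsilon_j)}=0$ when $i\ne j$, because the $k$ indices of a term of $\zeta$ cannot cover the $2k$ indices of a term of $\Psi(\epsilon_i,\epsilon_j)$. This expectation also vanishes when $i=j$, because $\E[\zeta\mid X_{S_i}]$ is a multiple of $\epsilon_i$ and $\ip x{\Psi(x,x)}=0$. So $\E\ip\zeta{g_0}=0$. By \eqref{eq:g} and H\"older's inequality,
\[
\Risk(\check C)\le\Delta+\frac{c_km_4}{t\,n^{2k}}.
\]
Finally, $\Delta-\Delta_*\le\Delta^2/t\le\E\|\zeta\|^4/t$.

\subsection{Proof of Theorem~\ref{th:unif}}\label{sec:pfunif}
In this proof, let $W=\hat C-f^*$ and $y=\ip W\theta$, so that $\|xW-\theta\|^2=x^2w-2xy+t$. Since $U-y=\avg_S\ip{W_S}{W_{S^c}-\theta}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:selfnorm}
|U-y|\le L\sqrt V,\qquad\text{where}\quad L^2=\avg_S\frac{\ip{W_S}{W_{S^c}-\theta}^2}{\|W_S\|^2}.
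\end{equation}
The two halves are independent, so $\E L^2\le\|\Gamma_{\lfloor n/2\rfloor}\|_{\mathrm{op}}$. This is at most $(3e)^k\lambda$, and for $k=1$ it equals $n\lambda/\lfloor n/2\rfloor$.

\medskip\noindent(i) Let $\varepsilon=1/(32K_k^2)$ and $D=\max\{w,\varepsilon V\}$. For every real $x$,
\[
\|\hat sW-\theta\|^2\le\hat s^2D-2\hat sy+t=t-\frac{y^2}D+\frac{(U-y)^2}D\le t+x^2D-2xy+\frac{L^2}\varepsilon .
\]
(If $D=0$, then $W=0$ and the final bound is trivial.) Put $m=t+\Delta$ and $\omega=w/m$, so that $\E\omega=1$. Take $x=t\varphi/m$, where $\varphi$ equals $2$, $1$ or $1/2$ according as $\omega\le1/8$, $1/8<\omega\le4$ or $\omega>4$. Since $\E(y-t)=0$ and $\E(y-t)^2\le t\lambda$,
\[
-2\E[x(y-t)]=-\frac{2t}m\E[(\varphi-1)(y-t)]\le\frac{t^2}m\E(\varphi-1)^2+\lambda .
\]
Using $\Delta_*=t-t^2/m$, we obtain
\[
\E\|\hat sW-\theta\|^2\le\Delta_*+\lambda+\frac{\E L^2}\varepsilon+\frac{t^2}m\E\Big[\frac{\varphi^2D}m-\omega+2-2\varphi+(\varphi-1)^2\Big].
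\]
Now $D/m\le\max\{\omega,1/8\}+(\varepsilon V/m-1/8)_+$. Checking the three ranges of $\omega$ shows that the bracket is at most
\[
-\tfrac14\omega\mathbf 1_{\{\omega>4\}}+4(\varepsilon V/m-1/8)_+ .
\]
By Jensen's inequality over $S$ and Lemma~\ref{lem:dom},
\[
\E(\varepsilon V/m-1/8)_+\le\E(\omega/32-1/8)_+\le\tfrac1{32}\E[\omega\mathbf 1_{\{\omega>4\}}].
\]
So the bracket has nonpositive mean, which proves (i).

\medskip\noindent(ii) For $k=1$, the variance formula for sampling without replacement gives $w-U\ge0$ and $V-w=(|S^c|/|S|)(w-U)$. Hence $V\le2w-U$. Let $x=1-\alpha_*\in[0,1]$. If $U>0$, then by \eqref{eq:selfnorm},
\[
\|\hat sW-\theta\|^2-\|xW-\theta\|^2\le\frac{(U-y)^2}w\le2L^2 .
\]
If $U\le0$, then $\hat s=0$, and the same difference equals
\[
2xy-x^2w\le2xL\sqrt{2w-U}+2xU-x^2w\le2xL\sqrt{2w-U}-\tfrac12x^2(2w-U)\le2L^2 .
\]
Taking expectations proves (ii).

\subsection{Proof of Theorem~\ref{th:lower}}\label{sec:pflower}
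(i) Rescale so that $\lambda=1$. Then $m=\Delta+t$ is distributed as $d+\tau\chi^2_d$. It has mean $\bar m=d(1+\tau)$, variance $2d\tau^2$ and third central moment $8d\tau^3$. The Bayes risk is $d-d^2/\bar m$, while $\Delta_*=d-d^2/m$. By the Cauchy--Schwarz inequality, the difference of their averages is
\[
\frac{d^2}{\bar m^2}\,\E\frac{(m-\bar m)^2}m\ge\frac{d^2}{\bar m^2}\cdot\frac{(2d\tau^2)^2}{2d\tau^2\bar m+8d\tau^3}=\frac{2\tau^2}{(1+\tau)^2(1+\tau+4\tau/d)}\ge\frac3{20\tau}.
\]
On the other hand, $\E\alpha_*\le d/((d-2)\tau)\le3/\tau$.

\medskip\noindent(ii) and (iii). We may assume $c\ge1$. We use priors under which the Bayes rule is almost a \emph{constant} multiple of $\hat C$, although $\alpha_*$ varies with $\mathbb P$. Put
\[
\nu=\frac1{8cn},\qquad \gamma=\frac\nu{1-\nu},\qquad \kappa=\frac{(n+2)\nu}2\,\delta,
\]
where $\delta>0$ is small. Note that $0<\kappa\le\delta$. Below, $O(\delta^j)$ may depend on $n$ and $c$.

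The parameters $a$ and $b$ are independent, with $a$ uniform on $[-1,1]$ and $b\sim N(0,I_d/d)$; we regard $\mathbb R^d$ as a subspace of $\ell^2$. Given them, $(x_i,y_i)$ are i.i.d., and $x_i\in\{-1,1\}$ has mean $a$. We reveal the $x_i$ to the statistician, which can only lower the Bayes risk. Let $\E_a$ denote expectation given $a$.

For (ii), take $X_i=y_i$, with
\[
y_i\mid x_i\sim N\big((1+\kappa x_i)b,\ (1+(2\kappa-\delta)x_i)\,n\gamma I_d/d\big),
\]
and put $F=1+\kappa\bar x$ and $q=1+\gamma(1+(2\kappa-\delta)\bar x)/F^2$.

For (iii), take $X_i=(\phi_i,y_i)$, with
\[
\phi_i=1-(\delta-\kappa)x_i,\qquad y_i\mid x_i\sim N\big((1+\delta x_i)b,\ (1+\delta x_i)\,n\gamma I_d/d\big).
\]
Use the kernel
\[
r\big((\phi,y),(\phi',y')\big)=\frac{n-1}{2n}(\phi y'+\phi'y)+\frac1{2n}(\phi y+\phi'y'),
\]
averaged over pairs of arguments if $k>2$. Then $\hat C=\bar\phi\,\bar y$. Put $F=\bar\phi(1+\delta\bar x)$ and $q=1+\gamma/(1+\delta\bar x)$.

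In both models, given $x=(x_i)$ and $b$, we have $\hat C\sim N(Fb,F^2(q-1)I_d/d)$, and
\begin{equation}\label{eq:Fq}
F=1+\kappa\bar x+O(\delta^2),\qquad q=(1+\gamma)(1-\nu\delta\bar x)+O(\delta^2).
\end{equation}
So $C=\psi b$ with $\psi=\E_aF$. Put $m_a=\E_a[F^2q]$ and $\hat\psi=\E[\psi\mid x]$. As $d\to\infty$,
\[
t\to\psi^2,\qquad t+\Delta\to m_a,\qquad \lambda\to\Var_aF
\]
in probability. All three are bounded by a constant times $1+\|b\|^2$, so we may pass to the limit in expectations.

Given $x$, the parameter $a$ is independent of $(b,y)$. In model (iii), the posterior mean of $b$ is $\bar y/(1+\delta\bar x+\gamma)$, whose squared norm has conditional mean $1/q$ given $x$. The Bayes risk is therefore $\E\psi^2-\E[\hat\psi^2/q]$. In model (ii), a scalar rule has average risk at least $\E\psi^2-\E[\hat\psi^2\ip b{\bar y}^2/\|\bar y\|^2]$, even if $b$ is revealed. This tends to the same expression as $d\to\infty$. Thus in both cases the average of $\Risk-\Delta_*$ is at least $\mathcal E-o(1)$, uniformly over the estimators considered, where
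\[
\mathcal E=\E[\psi^4/m_a]-\E[\hat\psi^2/q].
\]
Let $s_0=1-\nu=1/(1+\gamma)$. Since $\E[F\hat\psi]=\E\psi^2$ and $\E[F^2q]=\E m_a$, expanding the squares shows that
\[
\mathcal E=\E\big[m_a(\psi^2/m_a-s_0)^2\big]-\E\big[q(\hat\psi/q-s_0F)^2\big].
\]
By \eqref{eq:Fq} and $\E[a\mid x]=n\bar x/(n+2)$,
\[
\frac{\psi^2}{m_a}-s_0=s_0\nu\delta a+O(\delta^2),\qquad \frac{\hat\psi}q-s_0F=s_0\Big(\nu\delta-\frac{2\kappa}{n+2}\Big)\bar x+O(\delta^2)=O(\delta^2).
\]
Hence
\[
\mathcal E=\frac{s_0\nu^2\delta^2}3+O(\delta^3)\ge\frac{\nu^2\delta^2}6+O(\delta^3).
\]
On the other hand, $\alpha_*\to\nu+O(\delta)$, and so the average of $c\,\alpha_*\lambda$ tends to
\[
c\nu\kappa^2\,\frac{\E(1-a^2)}n+O(\delta^3)=\frac{c(n+2)^2\nu^3\delta^2}{6n}+O(\delta^3)\le\frac{\nu^2\delta^2}{12}+O(\delta^3).
\]
For small $\delta$ and large $d$, this proves (ii).

In model (iii), the nonlinear part of $\hat C$ is $n^{-2}\sum_{i\ne j}(\phi_i-\E\phi_i)(y_j-\E y_j)$, with expectations taken under $\mathbb P$. Therefore
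\[
\Dd\le\frac{2\delta^2}{n^2}\big(\delta^2\|b\|^2+(1+\delta)n\gamma\big),
\]
whose average is at most $4\nu\delta^2/n+O(\delta^3)$. Letting $d\to\infty$ and then $\delta\to0$ gives $\nu^2/12\le4c'\nu/n$, that is, $cc'\ge1/384$.

\subsection{Proof of Theorem~\ref{th:normal}}\label{sec:pfnormal}
Let $\Gamma=\Sigma/n$ and $w=\|\bar X\|^2$. The statistic $u$ is positive almost surely and independent of $\bar X$, with $\E u=\Delta$ and $\E u^2=\Delta^2+2\tr(\Gamma^2)/(n-1)$. Thus \eqref{eq:normal} says that
\[
\beta:=\E[u(2\Delta-4\lambda-\gamma u)]\ge0 .
\]
Gaussian integration by parts \citep{Stein81}, conditionally on $u$, gives
\begin{equation}\label{eq:stein}
\Risk(\bar X)-\Risk(\check\mu_\gamma)=\gamma\,\E\Big[\frac u{u+w}\Big(2\Delta-\frac{4\ip{\bar X}{\Gamma\bar X}+\gamma uw}{u+w}\Big)\Big].
\end{equation}
Since $\ip{\bar X}{\Gamma\bar X}\le\lambda w$ and $w<u+w$, this strictly exceeds $\gamma\,\E[u(2\Delta-4\lambda-\gamma u)/(u+w)]$.

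We now use a monotonicity argument familiar from the unknown-variance problem \citep{EM}. For fixed $w$, both $1/(u+w)$ and $2\Delta-4\lambda-\gamma u$ decrease in $u$. Chebyshev's association inequality, under the size-biased law of $u$, gives
\[
\E\Big[\frac{u(2\Delta-4\lambda-\gamma u)}{u+w}\Big]\ge\frac\beta\Delta\,\E\frac u{u+w}.
\]
So $\beta\ge0$ is sufficient.

Conversely, let $\mu=\sqrt t\,v$ with $v$ a unit top eigenvector of $\Gamma$. Multiply \eqref{eq:stein} by $t$ and let $t\to\infty$. By dominated convergence, the event $\|\bar X-\mu\|\le\sqrt t/2$ contributes $\gamma\beta$ in the limit. The complementary event contributes at most $\gamma(2\Delta+4\lambda+\gamma\Delta)\,t\Pr(\|\bar X-\mu\|>\sqrt t/2)$ in absolute value, and this tends to zero. So $\beta\ge0$ is necessary.

\appendix
\section{Supplementary Results}
The following comparison between a half sample and the full sample uses an interpolation argument of the kind common in decoupling theory \citep{dlPG}.

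\begin{appxlem}\label{lem:dom}
There is a constant $K_k$, depending only on $k$, such that for $n\ge2k$, $|S|=\lceil n/2\rceil$ and every nondecreasing convex $\Phi:[0,\infty)\to[0,\infty)$,
\[
\E\,\Phi\big(\|\hat C_S-f^*\|\big)\le\E\,\Phi\big(K_k\|\hat C-f^*\|\big).
\]
\end{appxlem}

\begin{proof}
By \eqref{eq:hoeff}, $W=\hat C-f^*=\sum_{|I|\le k}\xi_I$, where $\xi_\emptyset=\theta$ and $\xi_I$ is a multiple of $h_{|I|}(X_I)$. Moreover,
\[
\hat C_S-f^*=\sum_{I\subset S}\rho_{|I|}\xi_I,\qquad \rho_a=\binom na\Big/\binom{|S|}a\le(2e)^k .
\]
For $j=0,\dots,k$, form a random set $S'$ by keeping each element of $S$ independently with probability $j/k$. Let $Z_j$ be the expectation over $S'$ of $\E[W\mid X_{S'}]$. Then $Z_j=\sum_{I\subset S}(j/k)^{|I|}\xi_I$, with $0^0=1$. By Jensen's inequality, $\E\Phi(K\|Z_j\|)\le\E\Phi(K\|W\|)$ for every $K>0$.

The Vandermonde system $\sum_j\beta_j(j/k)^a=\rho_a$, $0\le a\le k$, has a unique solution, and $\hat C_S-f^*=\sum_j\beta_jZ_j$. Let $K_k$ be $(2e)^k$ times the sum of the absolute entries of the inverse of this Vandermonde matrix. Then $\sum_j|\beta_j|\le K_k$, and the result follows from the convexity and monotonicity of $\Phi$.
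\end{proof}

\end{document}
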